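\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}

\title{\itshape On the almost sure rate of Euler approximations for monotone stochastic differential equations with delay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Euler approximations of stochastic delay equations in $\R^d$ are studied under a local monotonicity condition in which the diffusion term has weight $p-1$. They are shown to converge almost surely with every order below $1/2$ if $p\ge d+4$, and with every order below $1/2-1/p$ if $p>2$. Neither coefficient has to be Lipschitz in the current state, and the noise may degenerate. The threshold for order $1/2$ must grow linearly with $d$, and $1/2-1/p$ is the best order valid in all dimensions. For $p=2$, the usual monotonicity condition, almost sure convergence can fail.
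\end{abstract}

\section{Introduction}

Monotonicity is enough for the Euler scheme of an It\^o equation to converge in probability, see Krylov \cite{Kr}. Rates of almost sure convergence were found by Gy\"ongy \cite{G}, and both results were carried over to delay equations by Gy\"ongy and Sabanis \cite{GS}. Theorem 2.3 of \cite{GS} assumes a locally Lipschitz diffusion coefficient. It gives every order below $1/2$ for a locally Lipschitz drift, and every order below $1/4$ for a drift that is only one-sided Lipschitz in the current state. The order $1/4$ in $L^p$ is obtained in \cite{KS}. The works known to us that reach order $1/2$ for irregular drifts use further structure, such as nondegenerate noise \cite{NT,DGL} or a piecewise Lipschitz drift \cite{MRY}.

\medskip\noindent
This note improves Theorem 2.3 of \cite{GS} in two ways. The order $1/4$ becomes $1/2$, and the Lipschitz condition on the diffusion coefficient is replaced by a joint monotonicity condition $(M_p)$ for a single $p\ge d+4$.

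\medskip\noindent
The second improvement is out of reach of the usual argument, which combines moment bounds with the Borel--Cantelli lemma \cite{KN}. Condition $(M_p)$ controls about $p$ moments of the error, so that argument loses $1/p$ in the order. We avoid the loss by treating the approximations with $N\le n\le2N$ steps together, as a cloud of points in $\R^d$. We also show that the loss does occur when $d$ is a large multiple of $p$, and that for $p=2$ the scheme may diverge with positive probability. Thus convergence in probability in Theorem 2.2 of \cite{GS} cannot be strengthened to almost sure convergence. Unlike the divergence of moments found in \cite{HJK}, this happens for coefficients of linear growth.

\medskip\noindent
A closely related threshold appears in the work of Scheutzow and Schulze \cite{SS}. They construct continuous local semiflows for equations without delay under a condition of the type $(M_p)$ with $p>d+4$, using Kolmogorov's criterion in the initial data and the time variables. That criterion does not apply to Euler schemes with different step sizes, which are not trajectories of one flow.

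\medskip\noindent
The following notation is used throughout. We write $|\cdot|$ for the Euclidean and Hilbert--Schmidt norms and $[x]$ for the integer part. The projection onto the closed centred ball of radius $R$ is $\Pi_R$, and $\Pi=\Pi_1$. Recall that
\begin{equation}\label{firm}
(x-x')\cdot(\Pi_Rx-\Pi_Rx')\ge|\Pi_Rx-\Pi_Rx'|^2 .
\end{equation}
Positive constants $c,C$ may change from line to line. Events indexed by $N$ have \emph{overwhelming probability} if their complements have probability $O(N^{-a})$ for every $a$.

\section{Main Results}

Let $W$ be an $m$-dimensional Wiener martingale for a complete right-continuous filtration $(\F_t)$. For Borel functions $\beta$ and $\alpha$ with values in $\R^d$ and $\R^{d\times m}$, consider
\begin{equation}\label{sdde}
dX(t)=\beta(t,Y(t),X(t))\,dt+\alpha(t,Y(t),X(t))\,dW_t,\qquad t\in[0,T],
\end{equation}
where $Y(t)=(X(\delta_1(t)),\dots,X(\delta_k(t)))$. On $[-T_0,0]$ the process $X$ equals a continuous $\F_0$-measurable process $\xi$. As in \cite{GS}, the $\delta_i$ are nondecreasing and $-T_0\le\delta_i(t)\le[t/\tau]\tau$ for some $\tau>0$. The Euler scheme starts from $\xi$ and is given by
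\begin{equation}\label{euler}
dX_n(t)=\beta(t,Y_n(t),X_n(\kappa_n(t)))\,dt+\alpha(t,Y_n(t),X_n(\kappa_n(t)))\,dW_t,
\end{equation}
where $\kappa_n(t)=[nt]/n$ and $Y_n(t)=(X_n(\delta_1(t)),\dots,X_n(\delta_k(t)))$.

Each condition below is required for every $R>0$, with a constant $c_R$, for all $t\le T$ and $|x|,|x'|,|y|,|y'|\le R$.
\begin{itemize}
\item[$(H_1)$] $|\beta(t,y,x)|+|\alpha(t,y,x)|\le c_R$.
\item[$(H_2)$] $|\beta(t,y,x)-\beta(t,y',x)|+|\alpha(t,y,x)-\alpha(t,y',x)|\le c_R|y-y'|$.
\item[$(M_p)$] $2(x-x')\cdot(\beta(t,y,x)-\beta(t,y,x'))+(p-1)|\alpha(t,y,x)-\alpha(t,y,x')|^2\le c_R|x-x'|^2$.
\end{itemize}
We write $\zeta_n=\mathcal O(a_n)$ if $\sup_n|\zeta_n|/a_n$ is almost surely finite.

\begin{theorem}\label{main}
Let $(H_1)$, $(H_2)$ and $(M_p)$ hold for some $p>2$, and let $X$ be a solution of \eqref{sdde} on $[0,T]$. Then
\begin{equation}\label{rate}
\sup_{t\le T}|X(t)-X_n(t)|=\mathcal O(n^{-\gamma})
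\end{equation}
\begin{itemize}
\item[(a)] for every $\gamma<1/2$, if $p\ge d+4$;
\item[(b)] for every $\gamma<1/2-1/p$, in any dimension.
\end{itemize}
\end{theorem}

The hypotheses under which \cite{GS} obtains $\gamma<1/4$ imply $(M_p)$ for all $p$. This gives the following special case.

\begin{cor}
Let $(H_1)$ and $(H_2)$ hold. Locally uniformly in $(t,y,x)$, let $\beta$ be one-sided Lipschitz and $\alpha$ be Lipschitz in $x$. Then any solution of \eqref{sdde} satisfies \eqref{rate} for every $\gamma<1/2$.
\end{cor}

\begin{remark}
Take $d=k=1$, $\beta=y-3\operatorname{sgn}(x)|x|^{1/2}$ and $\alpha=y+|x|^{3/4}$. Then $-2\partial_x\beta=\frac{16}3(\partial_x\alpha)^2$, so $(M_p)$ holds with $p=19/3$ by the Cauchy--Schwarz inequality. Part (a) applies, although neither coefficient is locally Lipschitz.
\end{remark}

Say that equation \eqref{sdde} is of \emph{class $p$} if $(H_1)$, $(H_2)$ and $(M_p)$ hold, $\beta$ is continuous in $x$, and $|\beta|+|\alpha|\le C(1+|x|)$. For $p\ge2$, Theorems 2.1 and 2.2 of \cite{GS} show that such an equation has a unique solution and that $\sup_{t\le T}|X(t)-X_n(t)|\to0$ in probability.

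\begin{theorem}\label{sharp}
\begin{itemize}
\item[(a)] For each $\varepsilon\in(0,1)$ there is a constant $K_\varepsilon$ such that, whenever $p\ge2$ and $d\ge K_\varepsilon p$, some equation of class $p$ in $\R^d$ satisfies
\[
\PP\Big(\limsup_{n\to\infty}n^{\frac12-\frac{1-\varepsilon}p}|X(T)-X_n(T)|=\infty\Big)>0 .
\]
\item[(b)] For some $d$ there is an equation of class $2$ in $\R^d$ with
\[
\PP\Big(\limsup_{n\to\infty}|X(T)-X_n(T)|>0\Big)>0 .
\]
\end{itemize}
\end{theorem}

\begin{remark}
By the two theorems, the best order that $(M_p)$ guarantees in all dimensions is exactly $1/2-1/p$. Almost sure convergence is guaranteed in all dimensions exactly when $p>2$. The infimum of those $p\ge2$ which guarantee order $1/2$ in $\R^d$ lies between $cd$ and $d+4$. We do not determine the exact order for a fixed $d$ and $2\le p<d+4$. The examples have time-dependent coefficients and large $d$ and $m$. In particular, almost sure convergence under $(M_2)$ in low dimensions is left open.
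\end{remark}

\section{The Defect of Monotonicity}

Two Euler schemes with steps of order $h$ satisfy the monotonicity inequality only up to an error. This error is pointwise of order $\sqrt h$, which is the source of the rate $1/4$. In this section we show that its integral over any interval $[s,t]$ is at most about $h\sqrt{t-s}$.

\begin{lemma}\label{elem}
Let $\mu:\R^d\to\R^d$ be Borel, with $|\mu|\le K$ and $(x-x')\cdot(\mu(x)-\mu(x'))\ge0$. Put $F(x,v)=v\cdot(\mu(x+v)-\mu(x-v))$. Then
\begin{itemize}
\item[(i)] $0\le v\cdot(\mu(x+v)-\mu(x))\le F(x,v)\le2K|v|$;
\item[(ii)] $F(x,v)\le\frac12F(x',2v')+6K(|x-x'|+|v-v'|)$;
\item[(iii)] if $G$ is Gaussian with covariance $\Sigma>0$, $v\cdot\Sigma^{-1}v\le1$ and $0<\theta\le1$, then $\E F(G,\theta v)\le2\theta^2\,\E F(G,v)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is immediate. Monotonicity at the points $x'+2v'$ and $x+v$ gives
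\[
v\cdot\mu(x+v)\le v'\cdot\mu(x'+2v')+3K(|x-x'|+|v-v'|).
\]
Adding the same inequality for $-v,-v'$ proves (ii).

For (iii), write $G=G'+\eta v$ in law, with $\eta$ standard normal and independent of $G'$. Condition on $G'$. The function $\varphi(a)=v\cdot\mu(G'+av)$ is nondecreasing, and the conditional mean of $F(G,\theta v)$ is $\theta\int\PP(|\eta-a|\le\theta)\,d\varphi(a)$. If $\phi$ is the standard normal density, then
\[
\PP(|\eta-a|\le\theta)=2\phi(a)\int_0^\theta\cosh(aw)e^{-w^2/2}dw\le\sqrt e\,\theta\,\PP(|\eta-a|\le1),
\]
and (iii) follows.
\end{proof}

Next consider an equation with random coefficients on $[s,t]\subset[0,T]$. An \emph{$r$-lag} is a Borel map $\kappa:[s,t]\to[s,t]$ with $u-r\le\kappa(u)\le u$. Let $\mu(u,x)$ and $\sigma(u,x)$ be measurable with respect to $\F_s$ and the Borel sets, bounded by $K$, and such that
\[
D_u(x,x'):=(x-x')\cdot(\mu(u,x)-\mu(u,x'))\ge|\sigma(u,x)-\sigma(u,x')|^2 .
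\]

\begin{lemma}\label{key}
Let $0<h\le1/2$, and let $\kappa,\kappa',\kappa''$ be $h$-lags. Suppose that
\[
dZ(u)=f(u)\,du+\sigma(u,Z(\kappa(u)))\,dW_u
\]
on $[s,t]$, with $f$ adapted and $|f|\le K$. Then, for every $\varepsilon>0$,
\[
\E\Big[\int_s^tD_u\big(Z(\kappa'(u)),Z(\kappa''(u))\big)\,du\;\Big|\;\F_s\Big]\le Ch^{1-\varepsilon}\sqrt{t-s},
\]
where $C$ depends only on $\varepsilon,K,T$ and $d$.
\end{lemma}

The proof compares $Z$ with Gaussian processes obtained by freezing the coefficients, as in \cite{FP}, but on several time scales. Degeneracy is handled by a logarithmic determinant estimate familiar from stochastic regression \cite{LW}.

\begin{proof}
Since $\PP$ may be conditioned on any event of $\F_s$, it suffices to bound the expectation. Put $\ell=t-s$. Let $\mathcal D(r)$ be the supremum of $\E\int_s^tD_u(Z(\kappa'),Z(\kappa''))\,du$ over all pairs of $r$-lags. Clearly $\mathcal D(r)\le C\ell\sqrt{r\wedge\ell}$. Hence
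\[
\Theta:=1+\sup_{r\ge h}\frac{\mathcal D(r)}{r\sqrt\ell}<\infty,
\]
and the values $r\ge\ell$ contribute at most $C$ to the supremum.

Fix an integer $J\ge1$, a number $r\in[h,\ell]$ and two $r$-lags. By the symmetry of $D_u$ we may take $\kappa'\le\kappa''$. Put $\Lambda=(T/h)^{1/J}$ and $\mathsf L=1+\log(1/h)$. We show that
\begin{equation}\label{boot}
\E\int_s^tD_u(Z(\kappa'),Z(\kappa''))\,du\le C\mathsf L^{J+2}\Lambda\,r\sqrt{\Theta\ell}.
\end{equation}
This implies $\Theta\le C\mathsf L^{2J+4}\Lambda^2$, and the lemma follows on taking $J$ large.

\emph{Step 1: freezing.} For $j=0,\dots,J$, cut $[s,t]$ into consecutive blocks of length $\ell_j=r(\ell/r)^{j/J}$, the last one possibly shorter. These are the blocks of level $j$. There are at most $2\ell/\ell_j$ of them, and $\ell_{j+1}\le\Lambda\ell_j$. For a block $I=[a,a']$ put $\bar a=s\vee(a-r)$, and define on $[\bar a,a']$
\[
Z^I(w)=Z(\bar a)+\int_{\bar a}^w\sigma(u,Z(\bar a))\,dW_u,\qquad\rho_I=\sup_{[\bar a,a']}|Z-Z^I|,
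\]
\[
\mathcal E_I=\E\int_{\bar a}^{a'}|\sigma(u,Z(\kappa(u)))-\sigma(u,Z(\bar a))|^2du .
\]
The intervals $[\bar a,a']$ belonging to every second block of level $j$ do not overlap and have length at most $2\ell_j$. Summing over level $j$, we therefore get $\sum_I\mathcal E_I\le2\mathcal D(2\ell_j)\le C\Theta\ell_j$. By the Doob and Cauchy--Schwarz inequalities,
\begin{equation}\label{rho}
\sum_I\E\rho_I\le C\sum_I\big(\ell_j+\mathcal E_I^{1/2}\big)\le C\sqrt{\Theta\ell}.
\end{equation}
Adjoin a standard Gaussian vector $G$, independent of everything else. For $u$ in a block $I$ of level $j$ put
\[
x_j=Z^I(\kappa'(u))+hG,\quad v_j=Z^I(\kappa''(u))-Z^I(\kappa'(u)),\quad v=Z(\kappa''(u))-Z(\kappa'(u)).
\]
The It\^o isometry and Fubini's theorem give
\begin{equation}\label{vv}
\int_s^t\E|v-v_j|^2du\le Cr^2\ell+2r\sum_I\mathcal E_I\le C\Theta r\ell_j .
\end{equation}

\emph{Step 2: weights.} Let $\Sigma(w)=h^2\mathrm{Id}+\int_{\bar a}^w\sigma\sigma^T(u,Z(\bar a))\,du$. Given $\F_{\bar a}$, the vectors $x_j$ and $v_j$ are independent and Gaussian, with covariances $\Sigma(\kappa')$ and $\Sigma(\kappa'')-\Sigma(\kappa')$.

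Below, $\lambda$ runs over $1,2,4,\dots$. Let $\lambda_j=\lambda_j(u)$ be the largest $\lambda\le1/h$ with $\lambda^2v_j\cdot\Sigma(\kappa')^{-1}v_j\le1$, and let $\lambda_j=1$ if there is none. Then
\[
\lambda_j^{-2}\le4h^2+4\min\big(1,v_j\cdot\Sigma(\kappa')^{-1}v_j\big).
\]
For symmetric $A\ge0$ we have $\min(1,\operatorname{tr}A)\le2\log\det(\mathrm{Id}+A)$. Therefore
\[
\E[\lambda_j^{-2}\,|\,\F_{\kappa'(u)}]\le w_j(u):=4h^2+8\log\frac{\det\Sigma(u)}{\det\Sigma((u-r)\vee\bar a)} .
\]
The function $\log\det\Sigma$ is nondecreasing, with total increase at most $C\mathsf L$. So, pathwise,
\begin{equation}\label{weights}
\int_Iw_j(u)\,du\le Cr\mathsf L .
\end{equation}
Suppose $u$ lies in blocks $I$ and $I'$ of levels $j$ and $j+1$. Then $x_j-x_{j+1}$ is $\F_{\kappa'(u)}$-measurable and has length at most $\rho_I+\rho_{I'}$. Each $I'$ meets at most $3\Lambda$ blocks $I$. Thus \eqref{rho} and \eqref{weights} yield
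\begin{equation}\label{err1}
\int_s^t\E\,\lambda_j^{-2}|x_j-x_{j+1}|\,du\le C\mathsf L\Lambda\,r\sqrt{\Theta\ell}.
\end{equation}
Also $\int_s^t\E\lambda_j^{-2}du\le Cr\mathsf L\ell/\ell_j$. By \eqref{vv}, the bound $\E|v_J|^2\le Cr$ and the Cauchy--Schwarz inequality,
\begin{equation}\label{err2}
\int_s^t\E\,\lambda_j^{-1}|v_j-v_{j+1}|\,du+\int_s^t\E\,\lambda_J^{-1}|v_J|\,du\le C\mathsf L\Lambda\,r\sqrt{\Theta\ell}.
\end{equation}

\emph{Step 3: recursion.} Define $F$ as in Lemma \ref{elem} from $\mu(u,\cdot)$, and put $S_j=\sum_\lambda\lambda^{-2}F(x_j,\lambda v_j)$. There are at most $C\mathsf L$ terms with $\lambda<\lambda_j$. Applying Lemma \ref{elem}(iii) to each of them, conditionally on $\F_{\bar a}$ and $v_j$, gives
\[
\E S_j\le C\mathsf L\,\E\sum_{\lambda\ge\lambda_j}\lambda^{-2}F(x_j,\lambda v_j).
\]
Part (i) now shows that $\E S_J\le C\mathsf L\,\E\lambda_J^{-1}|v_J|$. For $j<J$, part (ii) shows that
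\[
\E S_j\le C\mathsf L\,\E\big(S_{j+1}+\lambda_j^{-2}|x_j-x_{j+1}|+\lambda_j^{-1}|v_j-v_{j+1}|\big).
\]
Finally, on a block $I$ of level $0$, parts (i) and (ii) give
\[
D_u(Z(\kappa'),Z(\kappa''))\le F(Z(\kappa'),v)\le2S_0+C(\rho_I+h|G|).
\]
Integrate these inequalities in $u$ and use \eqref{rho}, \eqref{err1} and \eqref{err2} to obtain \eqref{boot}.
\end{proof}

We return to the scheme \eqref{euler}, at first under a global condition.
\begin{itemize}
\item[$(M_p^*)$] The functions $\beta,\alpha$ are bounded and uniformly Lipschitz in $y$. For some $L,R>0$, the function $\mu(t,y,x)=L\Pi_Rx-2\beta(t,y,x)$ satisfies, for all arguments,
\[
(x-x')\cdot(\mu(t,y,x)-\mu(t,y,x'))\ge(p-1)|\alpha(t,y,x)-\alpha(t,y,x')|^2 .
\]
\end{itemize}

\begin{prop}\label{defect}
Let $(M_p^*)$ hold and let $2\le q<p$. For $e=X_n-X_{n'}$ write $de=f\,dt+g\,dW$, and put
\[
A=2e\cdot f+(q-1)|g|^2-C_0\big(|e|^2+|Y_n-Y_{n'}|^2\big).
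\]
If $C_0$ is large enough, then for every $\eta>0$, with overwhelming probability,
\begin{equation}\label{holder}
\int_s^tA(u)\,du\le N^{-1+\eta}\sqrt{t-s}\quad\text{for all }0\le s<t\le T\text{ and }N\le n,n'\le2N .
\end{equation}
\end{prop}

\begin{proof}
It suffices to treat one pair $n,n'$, with bounds uniform in the pair. Put $h=1/N$ and $c=(p-q)/2$, and fix a small $\varepsilon<\eta/3$. Write $\kappa=\kappa_n(u)$ and $\kappa'=\kappa_{n'}(u)$. We give the formulas on the deterministic set of $u$ where $\kappa\le\kappa'$. On its complement $n$ and $n'$ are interchanged, which leaves $A$ unchanged.

Let $b,\sigma,\mu$ stand for $\beta,\alpha,\mu$ evaluated at $(u,Y_{n'}(u),\cdot)$, and define $D_u$ from this $\mu$. Put
\[
\hat e=X_n(\kappa)-X_{n'}(\kappa'),\qquad\zeta=X_{n'}(\kappa')-X_{n'}(\kappa),
\]
\[
f_0=b(X_n(\kappa))-b(X_{n'}(\kappa')),\qquad g_0=\sigma(X_n(\kappa))-\sigma(X_{n'}(\kappa')).
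\]
Then $|f-f_0|+|g-g_0|\le C|Y_n-Y_{n'}|$ and $2\hat e\cdot f_0+(p-1)|g_0|^2\le L|\hat e|^2$. For large $C_0$ it follows that
\[
A\le2(e-\hat e)\cdot f_0+2L|e-\hat e|^2-c|g|^2 .
\]
Now $e-\hat e=e(u)-e(\kappa)+\zeta$. With $\psi=2b(X_n(\kappa))-2b(X_{n'}(\kappa))$ we obtain
\begin{equation}\label{split}
A\le\big(C|e(u)-e(\kappa)|-c|g|^2\big)+\zeta\cdot\psi+D_u\big(X_{n'}(\kappa),X_{n'}(\kappa')\big)+2L|e-\hat e|^2 .
\end{equation}

Each coordinate of $\int g\,dW$ is a Brownian motion run with a bounded clock, and Brownian H\"older norms of order below $1/2$ have all moments. Hence, with overwhelming probability,
\begin{equation}\label{modulus}
|e(u)-e(w)|\le h^{-\varepsilon}\Big(h^2+\int_w^u|g|^2\Big)^{1/2}\qquad\text{for }0\le u-w\le h .
\end{equation}
For the same reason, the increments of $X_n$ and $X_{n'}$ over such intervals are at most $Ch^{1/2-\varepsilon}$. On this event the last term in \eqref{split} is at most $Ch^{1-2\varepsilon}$, and every term except $-c|g|^2$ has modulus at most $Ch^{1/2-\varepsilon}$. Subintervals of $[s,t]$ of length at most $2h$ therefore contribute at most $Ch^{1-\varepsilon}\sqrt{t-s}$ each. So we may assume that $s,t\in h\mathbb Z$ and that $[s,t]$ lies in one interval $[i\tau,(i+1)\tau]$. There are $O(N^2)$ such pairs, and we fix one. Note that $Y_{n'}(u)$ is $\F_s$-measurable for $u\in[s,t)$.

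For the first term of \eqref{split}, inequality \eqref{modulus} gives, when $u\ge s+h$,
\[
C|e(u)-e(\kappa)|\le\frac ch\int_{u-h}^u|g|^2+C'h^{1-2\varepsilon}.
\]
So the integral of that term over $[s,t]$ is at most $Ch^{1-2\varepsilon}\sqrt{t-s}$.

For the second term, $\psi(u)$ is bounded and $\F_\kappa$-measurable when $u\ge s+h$. By the stochastic Fubini theorem, $\int_{s+h}^t\zeta\cdot\psi\,du$ equals $O(h(t-s))$ plus a stochastic integral over $[s,t]$ whose integrand is bounded by $Ch$. It is at most $h^{1-\varepsilon}\sqrt{t-s}$ with overwhelming probability.

The third term may be replaced by its minimum $\bar D(u)$ with $Ch^{1/2-\varepsilon}$. Given $w\in[s,t]$, apply Lemma \ref{key} to $X_{n'}$ from its first grid point after $w$, and use the pointwise bound on $[w,w+2h]$. This gives
\[
\E\Big[\int_w^t\bar D\,du\;\Big|\;\F_w\Big]\le\vartheta:=Ch^{1-\varepsilon}\sqrt{t-s}.
\]
Expanding a power of the integral over ordered times, as in Khasminskii's lemma, yields $\E(\int_s^t\bar D\,du)^a\le a!\,\vartheta^a$ for every integer $a\ge1$. Hence $\int_s^t\bar D\,du\le h^{1-2\varepsilon}\sqrt{t-s}$ with overwhelming probability. Adding the bounds proves \eqref{holder}.
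\end{proof}

\section{Rate of Convergence}

We write $dV\preceq a\,dt$ if $V-\int a\,dt$ is the sum of a continuous local martingale and a continuous nonincreasing process. By Tanaka's formula, a minimum of finitely many such processes satisfies this relation with the $a$ of an index attaining the minimum. The first lemma uses Skorokhod reflection to turn \eqref{holder} into a bound on a drift.

\begin{lemma}\label{reserve}
Let $q\ge2$ and $de=f\,dt+g\,dW$ on $[t_0,t_1]$. Suppose that $2e\cdot f+(q-1)|g|^2\le A+V$, where $A,V$ are adapted and integrable in time, and $\int_s^tA\le\epsilon^2\sqrt{t-s}$ for all $s<t$. Then for each $\varrho>0$ there is a continuous adapted process $Q$ such that
\[
|e|^2+\varrho^2\le Q\le|e|^2+2\varrho^2,\qquad dQ^{q/2}\preceq\tfrac q2\,Q^{q/2-1}\big(\epsilon^4\varrho^{-2}+V\big)\,dt .
\]
\end{lemma}

\begin{proof}
Let $S(t)=\int_{t_0}^t(A-\epsilon^4\varrho^{-2})\,du$. Since $\epsilon^2\sqrt{t-s}\le\varrho^2+\epsilon^4\varrho^{-2}(t-s)$, we have $0\le S(t)-\min_{s\le t}S(s)\le\varrho^2$. Put
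\[
Q(t)=|e(t)|^2+2\varrho^2-S(t)+\min_{s\le t}S(s).
\]
Then $dQ\preceq(\epsilon^4\varrho^{-2}+V-(q-2)|g|^2)\,dt$ and $d\langle Q\rangle\le4Q|g|^2dt$. It\^o's formula gives the claim.
\end{proof}

The next result is where the dimension enters. Each point of a cloud is compared only with its near neighbours, and in $\R^d$ most of these are very close. The functional used is a multiscale version of the distance to a measure of \cite{CCM}.

\begin{theorem}\label{cloud}
Let $\eta\in(0,1)$ and $q=4+(1-\eta)d$, and let $M\ge2$ be a power of $2$. Let $Z_1,\dots,Z_M$ be It\^o processes in $\R^d$ on $[t_0,t_1]\subset[0,T]$. Write $e_{ij}=Z_i-Z_j$ and $de_{ij}=f_{ij}\,dt+g_{ij}\,dW$. For $\epsilon>0$ and $C_0\ge0$, let $\Omega'$ be the event that, for all $i,j$ and $s<t$,
\[
|e_{ij}(t_0)|\le\epsilon,\qquad\int_s^t\big(2e_{ij}\cdot f_{ij}+(q-1)|g_{ij}|^2-C_0|e_{ij}|^2\big)du\le\epsilon^2\sqrt{t-s}.
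\]
Then, with $C$ depending only on $\eta,d,C_0$ and $T$,
\[
\PP\Big(\Omega'\cap\Big\{\max_{i,j}\sup_t|e_{ij}(t)|\ge\epsilon M^{3\eta}\Big\}\Big)\le CM^{-2\eta}.
\]
\end{theorem}

\begin{proof}
Replace all processes by zero if the first condition fails, and stop them when the second first fails. Thus we may assume $\Omega'=\Omega$. Multiply the processes by $\epsilon^{-1}e^{-C_0(t-t_0)/2}$. By the second mean value theorem for integrals, the conditions then hold with $\epsilon=1$ and $C_0=0$. Put $\Delta=\max_{i,j}|e_{ij}|$. It suffices to prove that
\begin{equation}\label{tail}
\PP\big(\sup_t\Delta\ge x\big)\le C(\log M)^{q+1}M^{3\eta}x^{-2},\qquad x>1 .
\end{equation}

\emph{Step 1: corrected distances.} Let $\varrho_l=M^{-l\eta}$ for $0\le l\le\lceil1/\eta\rceil$. Let $Q^l_{ij}$ be given by Lemma \ref{reserve} for $e_{ij}$, $\varrho_l$ and $V=0$. Put
\[
R_{ij}=\min_l2^l\big(Q_{ij}^l\big)^{1/2},\qquad\text{so that}\qquad|e_{ij}|\le R_{ij}\le C(|e_{ij}|+M^{-1}).
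\]
If the minimum is attained at $l\ge1$, then $4Q^l\le Q^{l-1}\le Q^l+2\varrho_{l-1}^2$, and hence $\varrho_l^{-2}\le M^{2\eta}/Q^l$. For $l=0$ we have $\varrho_l^{-2}=1$. Consequently
\begin{equation}\label{dR}
dR_{ij}^q\preceq C\big(R_{ij}^{q-2}+M^{2\eta}R_{ij}^{q-4}\big)\,dt .
\end{equation}
For $\ell=2,4,\dots,M$, let $S_\ell(i)$ be a set of $\ell$ indices $j$ with the smallest values of $R_{ij}$, ties being broken by index. Define
\[
\Phi_\ell=\ell^{-2}\sum_i\sum_{j\in S_\ell(i)}R_{ij}^q,\qquad\Phi=\sum_\ell\Phi_\ell .
\]

\emph{Step 2: $\Phi$ controls the diameter.} Fix a time, a sample point and an index $i_1$. Choose successively $i_{2\ell}$ uniformly at random in $S_{2\ell}(i_\ell)$. Each value of $i_\ell$ has probability at most $1/\ell$, so the mean of $|Z_{i_\ell}-Z_{i_{2\ell}}|^q$ is at most $2\Phi_{2\ell}$. The last index $i_M$ is uniform. Hence $Z_{i_1}$ lies within $\sum_\ell(2\Phi_\ell)^{1/q}$ of the barycentre of the cloud, and
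\begin{equation}\label{diam}
\Delta^q\le C(\log M)^q\,\Phi .
\end{equation}

\emph{Step 3: packing.} Let $d_\ell(i)$ be the $\ell$-th smallest of the numbers $|e_{ij}|$, $1\le j\le M$. Then $R_{ij}\le C(d_\ell(i)+M^{-1})$ for $j\in S_\ell(i)$. For $0<\varrho\le\Delta$, cover the cloud by $C(\Delta/\varrho)^d$ sets of diameter at most $\varrho$. A set containing a point $Z_i$ with $d_\ell(i)>\varrho$ contains fewer than $\ell$ points. So at most $C\ell(\Delta/\varrho)^d$ indices have $d_\ell(i)>\varrho$. Sum over dyadic $\varrho\ge\Delta M^{-1/d}$, and bound the number of remaining indices by $M$. Since $q-4=(1-\eta)d$, this gives $\sum_id_\ell(i)^{q-4}\le C\ell M^\eta\Delta^{q-4}$. Therefore
\begin{equation}\label{pack}
\ell^{-2}\sum_i\sum_{j\in S_\ell(i)}R_{ij}^{q-4}\le CM^\eta(1+\Delta)^{q-4}.
\end{equation}

Each inner sum in $\Phi_\ell$ is a minimum over all sets of $\ell$ indices. Thus \eqref{dR} and \eqref{pack} imply
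\[
d\Phi\preceq CM^{3\eta}(\log M)(1+\Delta)^{q-2}\,dt,\qquad\Phi(t_0)\le CM^\eta\log M .
\]
Stop when $\Delta$ reaches $x$, or at $t_1$ if it does not. At that time $\E\Phi\le CM^{3\eta}(\log M)x^{q-2}$, and \eqref{diam} gives \eqref{tail}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\gamma>0$ in the stated range.

\emph{Step 1: truncation.} We use a cutoff similar to that in \cite{SS}. Let $R>0$, and let $\chi$ be Lipschitz with values in $[0,1]$, equal to $1$ for $|x|\le R$ and to $0$ for $|x|\ge R+1$. We claim that the coefficients
\[
\chi(x)\beta(t,\Pi_Ry,x),\qquad\chi(x)\alpha(t,\Pi_Ry,x)
\]
satisfy $(M^*_{p'})$ for every $p'\in(2,p)$, with the projection $\Pi_{R+2}$ and a large $L$.

If $|x|,|x'|\le R+2$, their increments equal $\chi(x)$ times those of $\beta,\alpha$, up to $O(|x-x'|)$. The required inequality then follows from $(M_p)$, Young's inequality and $\chi^2\le\chi$. If $|x|,|x'|\ge R+1$, it follows from \eqref{firm}. Any segment splits into at most three pieces of these two kinds. Divide the inequality for each piece by its length, add, and apply the Cauchy--Schwarz inequality. This proves the claim.

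Until the last paragraph of the proof, $X_n$ denotes the scheme with the truncated coefficients. Proposition \ref{defect} applies to it for every $q\in[2,p)$. Let $N$ run through the powers of $2$, and put
\[
\Delta_N(t)=\max_{N\le n,n'\le2N}\ \sup_{u\le t}|X_n(u)-X_{n'}(u)| .
\]
We next show that
\begin{equation}\label{BC}
\sum_N\PP\big(\Delta_N(T)>N^{-\gamma}\big)<\infty .
\end{equation}

\emph{Step 2: case (a).} Take a small $\eta>0$ and $q=4+(1-\eta)d<p$. Put $\epsilon_i=N^{-1/2+4i\eta}$. Suppose that \eqref{holder} holds and $\Delta_N(i\tau)\le\epsilon_i$. Then $|Y_n-Y_{n'}|^2\le k\epsilon_i^2$ on $[i\tau,(i+1)\tau)$. So on this interval the conditions defining $\Omega'$ in Theorem \ref{cloud} hold with $\epsilon=CN^{\eta/2}\epsilon_i$. Here $M=2N$, some schemes being listed repeatedly. For large $N$ we have $\epsilon M^{3\eta}\le\epsilon_{i+1}$. Induction on $i$ gives
\[
\PP\big(\Delta_N(i\tau\wedge T)>\epsilon_i\big)\le CN^{-2\eta},\qquad i\le\lceil T/\tau\rceil .
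\]
For small $\eta$ this implies \eqref{BC}.

\emph{Step 3: case (b).} Take $q\in(2,p)$ and $\epsilon^2=N^{-1+\eta}$. Stop $e=X_n-X_N$ when \eqref{holder} first fails, and apply Lemma \ref{reserve} with $\varrho=\epsilon$. By Young's inequality,
\[
dQ^{q/2}\preceq C\Big(Q(t)^{q/2}+\sum_{i\le k}Q(\delta_i(t)\vee0)^{q/2}\Big)dt .
\]
Gronwall's lemma gives $\E Q^{q/2}\le C\epsilon^q$ at fixed times, and hence at all stopping times. A union bound over $n$ shows that, apart from the probability that \eqref{holder} fails, the terms in \eqref{BC} are at most $CN(\epsilon N^\gamma)^q$. This is a negative power of $N$ when $q$ is close to $p$ and $\eta$ is small.

\emph{Step 4: the limit.} By \eqref{BC} and the Borel--Cantelli lemma, $X_n$ converges uniformly, with error $\mathcal O(n^{-\gamma})$, to a continuous process $\tilde X$. Let $\rho$ be the first time $t\ge0$ at which $\sqrt k\sup_{s\le t}|X(s)|\ge R/2$. Up to time $\rho$, the process $X$ solves the truncated equation. By $(M^*_{p'})$ and the boundedness of the drift, on $[0,\rho]$,
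\[
d|X-X_n|^2\preceq C\big(|X-X_n|^2+|Y-Y_n|^2+r_n+r_n^2\big)dt,\qquad r_n=|X_n-X_n(\kappa_n)| .
\]
Gronwall's lemma gives $\E|(X-X_n)(t\wedge\rho)|^2\le Cn^{-1/2}$. So $\tilde X=X$ up to time $\rho$.

On the event $\{\sqrt k\sup_{s\le T}|X(s)|<R/2\}$ we therefore have $|X_n|,|Y_n|<R$ on $[0,T]$ for all large $n$. For those $n$ the truncated scheme coincides with the original one, so \eqref{rate} holds on this event. Letting $R\to\infty$ completes the proof.
\end{proof}

\section{Sharpness}

The examples have $T=3$, $\tau=1$ and $\xi=0$, and consist of three blocks of coordinates. The $i$-th block moves only during $[i-1,i]$, has its own Brownian motions, and sees the other blocks only through delays. So $(M_p)$ can be checked block by block.

The first block scatters the schemes with $N\le n<2N$ over a small cube. The second, needed only for part (b), enlarges that cube. The third assigns to each scheme a sequence of bets on independent Brownian motions, and with positive probability one scheme wins every bet.

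In case (a) let $\theta=\min(1/100,\varepsilon/11)$ and $\nu=\lceil p/\theta\rceil$. In case (b) let $p=2$, $\theta=1/200$ and $\nu=100$. Put $N_j=2^{2^j}$ for $j\ge j_0$, where $j_0$ is sufficiently large. An \emph{idle phase} is a time interval on which the coefficients vanish. After an idle phase longer than $1/n$, the scheme $X_n$ behaves as an Euler scheme restarted at the end of that phase, with steps at most $1/n$.

\subsection*{The first block}

Let $W^0$ and $W'$ be independent Brownian motions in $\R$ and $\R^\nu$. On $[0,1]$ consider
\[
dU=dW^0,\qquad dV=dW',\qquad dZ=U\,dW'+V\,dW^0,
\]
and put $G=(UV-Z)(1)$. The solution has $G=0$. For the scheme,
\[
G_n=\sum_I\Delta_IW^0\,\Delta_IW',
\]
where $I$ runs over the grid intervals and $\Delta_I$ denotes the increment over $I$.

\begin{lemma}\label{hit}
There is $c_0>0$ such that, for all large $N$ and every ball $\mathcal B\subset[1,2]^\nu$ of radius $N^{-1/\nu}/20$,
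\[
\PP\big(\sqrt N\,G_n\in\mathcal B\text{ for some }N\le n<2N\big)\ge c_0 .
\]
\end{lemma}

\begin{proof}
Given $W^0$, the $\nu$ coordinates of $(G_n)_n$ are independent centred Gaussian families with covariance
\[
C_{nn'}=\sum_{I,I'}|I\cap I'|\,\Delta_IW^0\,\Delta_{I'}W^0,\qquad\E C_{nn'}=\sum_{I,I'}|I\cap I'|^2 .
\]
Thus $\E C_{nn}=1/n$. Let $n<n'<2n$. The fractional parts of $in'/n$, $0\le i<n$, are equidistributed over the multiples of $1/r$ in $[0,1)$, for some integer $r\ge2$. So at least $n/3$ of the points $i/n$ lie in the middle half of an interval $I'$, and these intervals are distinct. Hence
\[
\E C_{nn'}\le\frac1{n'}-\frac n3\cdot\frac3{8n'^2}\le\frac{15}{16n'} .
\]
The sum $C_{nn'}$ has $O(N)$ nonzero terms, with a bounded range of dependence, each of size $O(N^{-2})$ in every $L^a$. Its deviation from the mean is therefore $O(N^{-3/2})$ in every $L^a$. So with probability at least $1/2$, all the deviations are at most $N^{-5/4}$.

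On that event, the conditional density of $\sqrt NG_n$ is at least $c$ on $[1,2]^\nu$, and that of $\sqrt N(G_n,G_{n'})$ is at most $C$ for $n\ne n'$. The volume of $\mathcal B$ is a constant times $1/N$. So the number of $n$ with $\sqrt NG_n\in\mathcal B$ has conditional mean at least $c$ and conditional second moment at most $C$. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\subsection*{The second block}

In case (a) this block is omitted, and we set $H^j=G$ and $\epsilon_j=N_j^{-1/2}$.

In case (b) put $\lambda_j=N_j^{1/10}$, $\ell_j=20^{-j}$ and $t_j=1+4\sum_{i\ge j}\ell_i$. To each coordinate $g$ of $G$ attach a variable $\zeta\in\mathbb C=\R^2$. Divide $[t_{j+1},t_j]$ into four phases of length $\ell_j$. The first and third are idle. In the second and fourth, respectively,
\begin{align}
d\zeta&=-\Pi\big(\sqrt{N_j}\,(\zeta-\tfrac1{2\lambda_j})\big)\,dt,\label{reset}\\
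d\zeta&=-\tfrac12\Pi(\lambda_j\zeta)\,dt+\mathrm i\,\big(\lambda_j^{-1/2}-|g|\big)_+\Pi(\lambda_j\zeta)\,dW'',\label{rotate}
\end{align}
where $W''$ is a real Brownian motion. At all other times the block is idle. The coefficients are bounded and uniformly Lipschitz in $g$, and they satisfy $(M_2)$ by \eqref{firm}. Let $H^j\in\R^\nu$ have the coordinates $\frac1{2\lambda_j}-|\zeta(t_j)|$, and put
\[
\epsilon_j=\tfrac12\ell_j\lambda_j^{1/2}N_j^{-1/2}=N_j^{-9/20+o(1)} .
\]

In both cases, call $n$ \emph{$j$-admissible} if $N_j\le n<2N_j$ and $\sqrt{N_j}\,G_n\in[1,2]^\nu$.

\begin{lemma}\label{signal}
The solution satisfies $|H^i|\le\epsilon_i/2$ for all $i\ge j_0$. With probability tending to $1$ as $j\to\infty$, every $j$-admissible $n$ satisfies
\[
\big|H_n^j/\epsilon_j-\sqrt{N_j}\,G_n\big|\le N_j^{-1/\nu}/20,\qquad|H_n^i|\le\epsilon_i/2\quad(j_0\le i<j).
\]
\end{lemma}

\begin{proof}
Case (a) is clear, so consider case (b). If $|\zeta|\le\ell_i/4$ at time $t_{i+1}$, then \eqref{reset} brings $\zeta$ within $1/N_i$ of $1/(2\lambda_i)$. Indeed, the distance falls at unit speed to $N_i^{-1/2}$, and then exponentially at rate $\sqrt{N_i}$. This holds for the solution and for every scheme with $n\ge N_i$.

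For the solution, $g=0$. In \eqref{rotate} the modulus $|\zeta|$ then does not increase, and it is constant if $|\zeta|\le1/\lambda_j$. Hence $|\zeta(t_{i+1})|\le t_{i+1}-1=4\ell_i/19$, and each coordinate of $H^i$ has modulus at most $1/N_i$.

With probability tending to $1$, the following hold for all $n\in[N_j,2N_j)$. First, $|\zeta_n(t_{j+1})|\le\ell_j/4$, because up to that time the drift is bounded by $1$ and the diffusion by $\lambda_{j+1}^{-1/2}$. Second, over the Euler steps in each phase \eqref{rotate} with index $i\le j$, all $(\Delta W'')^2$ are at most $N_j^{-0.99}$, and all partial sums of $(\Delta W'')^2-\Delta t$ have modulus at most $N_j^{-0.49}$.

Let $n$ be $j$-admissible, and consider $i=j,j-1,\dots,j_0$ in turn, writing $\lambda=\lambda_i$. Note that $|g|\le2N_i^{-1/2}$. As long as $|\zeta_n|\le1/\lambda$, a step in \eqref{rotate} multiplies $|\zeta_n|^2$ by
\[
(1-\lambda\Delta t/2)^2+\lambda\big(1-\sqrt\lambda\,|g|\big)^2(\Delta W'')^2 .
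\]
Summing logarithms, we find that after time $t$ in this phase
\[
\log(2\lambda|\zeta_n|)=-\lambda^{3/2}|g|\,t+O(\lambda N_i^{-0.49}).
\]
So $|\zeta_n|$ stays below $1/\lambda$, which also allows the argument to continue with $i-1$. Moreover,
\[
\frac1{2\lambda}-|\zeta_n(t_i)|=\tfrac12\ell_i\sqrt\lambda\,|g|+O(N_i^{-0.49}).
\]
For $i=j$ this gives the first assertion. For $i<j$ we have $|g|\le2/N_i$, which gives the second.
\end{proof}

\subsection*{The third block}

We use Kirszbraun's theorem: a Lipschitz map from a subset of a Euclidean space into another Euclidean space extends to the whole space with the same constant.

\emph{Coding the bets.} Let $B$ be a large integer and $d_0=\lceil5\theta^{-2}\log B\rceil$. There are unit vectors $z_1,\dots,z_B\in\R^{d_0}$ with $|z_i\cdot z_{i'}|\le\theta$ for $i\ne i'$. Normalised random sign vectors have this property with positive probability, by Hoeffding's inequality. As in the symbolic description of a horseshoe, associate with $\mathbf a\in\{1,\dots,B\}^{\mathbb Z}$ the point
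\[
\Gamma(\mathbf a)=\Big(\theta,\ \sum_{l\ge0}\theta^lz_{a_l},\ \sum_{l\ge1}\theta^lz_{a_{-l}}\Big)\in\R^{1+2d_0}.
\]
If $l_0$ is the least $|l|$ with $a_l\ne a'_l$, then $\theta^{l_0}\le|\Gamma(\mathbf a)-\Gamma(\mathbf a')|\le3\theta^{l_0}$. Also $|s\Gamma(\mathbf a)-s'\Gamma(\mathbf a')|\ge\theta|s-s'|$. Let $(S\mathbf a)_l=a_{l+1}$. It follows that the maps
\[
\Psi_\pm(s\Gamma(\mathbf a))=s\Gamma(S^{\pm1}\mathbf a),\qquad s\ge0,
\]
are Lipschitz with constant $10\theta^{-2}$. Extend them to $\R^{1+2d_0}$.

The state of the block is $x=(x',x'')\in\mathbb V=\R^{1+2d_0}\times\R^{1+2d_0}$. Identify $\Gamma(\mathbf a)$ with $(\Gamma(\mathbf a),0)$ and $z_i$ with $((0,z_i,0),0)$. Then $|\Gamma(\mathbf a)-z_{a_0}|\le2\theta$. Consider the cones
\[
\mathcal C_i=\{sx:\ s\ge0,\ |x-z_i|\le3\theta\}.
\]
Points $x,\tilde x$ of different cones satisfy $x\cdot\tilde x\le8\theta|x||\tilde x|$, so $|x-\tilde x|^2\ge(1-8\theta)(|x|^2+|\tilde x|^2)$. For $x\in\mathcal C_i$, let $\Sigma(x)$ be the matrix with $B$ columns whose $i$-th column is $x$ and whose other columns vanish. Then $\Sigma$ is Lipschitz with constant $(1-8\theta)^{-1/2}$. Extend it to $\mathbb V$.

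\emph{The model stage.} Put $\bar p=1+(p-1)/(1-8\theta)$, $\Lambda=30\theta^{-2}$ and $\chi(x)=1\wedge(2-2|x|)_+$. Let $m_B$ be the expected maximum of $B$ independent standard normal variables. For a time $t_*=(m_B/\bar p)^2$, run
\begin{equation}\label{bet}
dx=-\tfrac{\bar p-1}2\,\Pi x\,dt+\Sigma(\Pi x)\,dW .
\end{equation}
By \eqref{firm}, condition $(M_p)$ holds with $c_R=0$. A solution starting in $\mathcal C_i$ equals $x(0)\exp(W_t^i-\bar pt/2)$ as long as it stays in the unit ball.

Then, for three units of time, run
\begin{equation}\label{shift}
\dot x=\chi(x)v(t,x)-\Lambda\Pi x,
\end{equation}
where $v$ equals $(0,\Psi_+(x'))$, then $(-\Psi_-(x''),0)$, then $\frac\pi2(x'',-x')$, each for one unit of time. This way of realising a map by shears is Klee's \cite{Kl}. The field $\chi v$ is $\Lambda$-Lipschitz and vanishes outside the unit ball. Splitting segments at the unit sphere shows that $(M_p)$ holds with $c_R=0$. In particular the flow of \eqref{shift} is $1$-Lipschitz. By homogeneity, it sends $s\Gamma(\mathbf a)$ to $e^{-3\Lambda}s\Gamma(S\mathbf a)$ whenever $0\le s\le1/4$.

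The gain of the best bet in one stage is
\[
A=e^{-3\Lambda}\max_i\exp(W_{t_*}^i-\bar pt_*/2),\qquad\E\log A=\frac{m_B^2}{2\bar p}-3\Lambda .
\]
Since $m_B^2\sim2\log B$ and $\bar p\le p/(1-8\theta)$, we can choose $B=\lceil e^{Kp}\rceil$, with $K$ depending only on $\theta$, so that
\begin{equation}\label{gain}
\E\log A\ge\frac{1-9\theta}p\log B,\qquad3\Lambda\le\tfrac15\log B .
\end{equation}

\emph{The schedule.} Let $r_l=cl^{-2}$, where $\sum_{l\ge1}(t_*+5)r_l=1$. Fill $(2,3]$ with stages $\dots,3,2,1$, in this order. Stage $l$ begins with an input phase and then an idle phase, each of length $r_l$. It continues with the model stage, with both space and time scaled by $r_l$. The scaling turns a drift $b(x)$ into $b(x/r_l)$ and a diffusion $\sigma(x)$ into $\sqrt{r_l}\,\sigma(x/r_l)$. So it preserves boundedness and $(M_p)$.

Let $J_j$ be the largest integer with $B^{J_j}\le N_j/\log^3N_j$, and put $\varsigma_j=r_{J_j}\epsilon_jN_j^{-1/\nu}$. The \emph{seeds} of generation $j$ are the points $2^{-\iota}\varsigma_j\Gamma(\mathbf a)$, where $\iota$ is an integer in $[0,\log^2N_j]$ and $a_l=1$ unless $0\le l<J_j$. There are at most $N_j$ seeds. Assign to them disjoint balls of radius $N_j^{-1/\nu}/5$ in $[1,2]^\nu$. Let $F_j:\R^\nu\to\mathbb V$ equal each seed on the concentric ball of half that radius, vanish outside the assigned balls, and interpolate linearly in the radius.

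In the input phase of stage $J_j$ the diffusion is zero and the drift is
\begin{equation}\label{input}
r_{J_j}^{-1}\,F_j(H^j/\epsilon_j)\,\chi\big(G/(4\sqrt\nu\,\epsilon_j)\big).
\end{equation}
All other input phases are idle. By the choice of $\varsigma_j$, the drift \eqref{input} is bounded and Lipschitz in $(H^j,G)$, uniformly in $j$.

The value $G$ is read through the delay $\delta_1(t)=[t]\wedge1$. In case (b), $H^j$ is read through a second delay $\delta_2$. It equals $\delta_1$ on $[0,2]$, and afterwards equals $t_j$ for the least $j$ such that stage $J_j$ has begun. Both delays are nondecreasing and at most $[t]$.

The whole equation is of class $p$. In case (a) its dimension is at most $K_\varepsilon p$, and higher dimensions are reached by adding constant coordinates. By Lemma \ref{signal}, all inputs vanish for the solution, so the third block of $X$ is identically zero.

\begin{proof}[Proof of Theorem \ref{sharp}]
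\emph{Step 1: the winning seed.} For the rescaled Brownian motion of stage $l$, let $A_l$ be the gain, $w_l$ the index attaining the maximum, and
\[
\bar A_l=\max_i\sup_{t\le t_*}\exp(W_t^i-\bar pt/2).
\]
The pairs $(\log A_l,\log\bar A_l)$ are independent, identically distributed and integrable. By \eqref{gain} and the law of large numbers, almost surely,
\begin{equation}\label{lln}
\Xi:=\sup_{l\ge1}\frac{4\bar A_l}{r_lA_1\cdots A_l}<\infty,\qquad A_1\cdots A_{J_j}\ge N_j^{(1-9\theta)/p-o(1)} .
\end{equation}
Write $N=N_j$ and $J=J_j$. Let $a_l=w_{J-l}$ for $0\le l<J$, and $a_l=1$ otherwise. Let $\iota\ge0$ be the least integer such that
\[
s_0:=2^{-\iota}\varsigma_jA_1\cdots A_J\le1/\Xi .
\]
With probability tending to $1$ we have $\iota\le\log^2N$, so $(\iota,\mathbf a)$ specifies a seed. Put
\[
s_l=\frac{s_0}{A_1\cdots A_l},\qquad y_l=s_l\Gamma(S^{J-l}\mathbf a),\qquad0\le l\le J .
\]
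Then $y_J$ is that seed, and $s_l\bar A_l\le r_l/4$ for $l\ge1$.

\emph{Step 2: some scheme receives it.} The seed depends only on the Brownian motion of the third block, so it is independent of $(G_n)_n$. By Lemmas \ref{hit} and \ref{signal}, with probability at least $c_0-o(1)$, some $j$-admissible $n$ has $F_j(H_n^j/\epsilon_j)=y_J$ and $F_i(H_n^i/\epsilon_i)=0$ for $i<j$. For this $n$, the cutoff in \eqref{input} equals $1$ in generation $j$. It equals $0$ in generations $i>j$, since $|G_n|\ge N^{-1/2}$ and $\epsilon_i\le N^{-0.9}$. So the third block of $X_n$ stays at zero until stage $J$, is then moved to $y_J$, and receives no later input.

\emph{Step 3: shadowing.} Let $x_l$ be the third block of $X_n$ at the end of the idle phase of stage $l$. Let $\phi_l(x_l)$ be the exact solution started there, evaluated at the end of the stage. The coefficients of the model stage are globally Lipschitz and vanish at zero, and the rescaled step is at most $1/(Nr_l)$. The classical Euler estimate therefore bounds the error over the stage, in every conditional $L^a$ norm, by $C_a|x_l|(Nr_l)^{-1/2}$. Since $J=O(\log N)$, with probability tending to $1$ this error is at most $N^{-2/5}|x_l|$ for all $l\le J$ and all $n\in[N,2N)$ simultaneously. We may also assume that $A_l\ge N^{-1/10}$ for all $l\le J$.

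For the $n$ of Step 2 put $u_l=|x_l-y_l|/s_l$, where $x_0$ is the value at time $3$. Then $u_J=0$. Suppose that $u_l\le\theta$ for some $l\ge1$. Then $x_l,y_l\in\mathcal C_{w_l}$ and $|x_l|\le2s_l$. During \eqref{bet} both points stay in the ball of radius $r_l$ and are multiplied by $e^{3\Lambda}A_l$. The flow of \eqref{shift} is $1$-Lipschitz and sends $e^{3\Lambda}A_ly_l$ to $y_{l-1}$. Hence $|\phi_l(x_l)-y_{l-1}|\le e^{3\Lambda}A_l|x_l-y_l|$, and
\[
u_{l-1}\le e^{3\Lambda}u_l+2N^{-3/10}.
\]
By \eqref{gain}, $e^{3\Lambda J}\le N^{1/5}$. Induction gives $u_l\le2JN^{-1/10}\le\theta$ for all $l$. In particular $|x_0|\ge s_0/2$.

\emph{Step 4: conclusion.} We have shown that, with probability at least $c_0-o(1)$,
\begin{equation}\label{lower}
\max_{N_j\le n<2N_j}|X_n(3)-X(3)|\ge\tfrac14\min\big(\Xi^{-1},\ \varsigma_jA_1\cdots A_{J_j}\big).
\end{equation}
By Fatou's lemma, \eqref{lower} holds for infinitely many $j$ with probability at least $c_0$.

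In case (a), \eqref{lln} and $1/\nu\le\theta/p$ give
\[
\varsigma_jA_1\cdots A_{J_j}\ge N_j^{-1/2+(1-10\theta)/p-o(1)} .
\]
Since $10\theta<\varepsilon$ and $\frac12-\frac{1-\varepsilon}p>0$, part (a) follows.

In case (b) the corresponding exponent is
\[
-\frac9{20}-\frac1{100}+\frac{1-9\theta}2=\frac7{400}>0 .
\]
So the right-hand side of \eqref{lower} equals $1/(4\Xi)>0$ for all large $j$. This proves part (b).
\end{proof}

\end{document}
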